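\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\def\bb{{\boldsymbol\beta}}
\def\bt{{\boldsymbol\tau}}
\def\pa{\partial}
\def\sm{\setminus}
\def\ve{\varepsilon}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\SLE{\mathrm{SLE}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\E{\mathbf{E}}
\def\EX{\mathbb{E}}
\def\PR{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\newcommand\subsubsec[1]{\medskip\noindent\textbullet~\emph{#1.}~}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Completeness of SLE martingale-observables]{Completeness of the martingale-observables of conformal field theory for SLE}
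\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{conformal field theory, Gaussian free field, martingale-observables, Runge approximation, SLE}

\begin{abstract}
Kang and Makarov showed that correlation functions in the OPE family of a Gaussian free field with a symmetric background charge are martingale-observables for chordal/radial SLE with force points and spins.
We prove that this family is complete.
For every $\kappa>0$ and every such charge, a locally bounded process is a martingale-observable if and only if it is a limit of linear combinations of these correlation functions.
The bosonic field in an arbitrarily small disc and one OPE exponential suffice.
For $\kappa\le4,$ every local martingale of the SLE filtration is such a limit.
The proof rests on a Runge-type theorem for the generator of SLE on the space of marked domains.
\end{abstract}

\maketitle
\tableofcontents

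\section{Introduction and results}

Conformal field theory enters the study of Schramm-Loewner evolution (SLE) through the principle that correlation functions in the slit domain are conserved in mean.
Kang and Makarov implemented this principle with the Gaussian free field, first for chordal SLE \cite{KM13} and then for chordal/radial SLE with force points and spins \cite[Theorem~1.5]{KM21}.
It has been carried over to annuli \cite{BKT} and multiply connected domains \cite{ABK}, and combined with screening to treat multiple SLE \cite{LV}.
Results of this kind are inclusions: they produce martingale-observables without saying which ones are missed.
Many observables are defined by geometric events and have no evident expression in terms of fields, cf.\ \cite[Section~15.4]{KM13}.

In this paper we show that the inclusion of \cite[Theorem~1.5]{KM21} becomes an equality once one passes to the closed linear span.
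This holds for all $\kappa>0$ and all symmetric background charges, in both the chordal and the radial case.

The closest earlier result is algebraic.
Bauer and Bernard \cite{BB03} considered the martingales of standard chordal SLE that are polynomials in the coefficients of the Loewner map.
By a character count valid for generic $\kappa,$ they showed that the Virasoro algebra generates all of them from the constant function.
Kyt\"ol\"a \cite{Kytola07} constructed the analogous module for SLE variants, and observed that there are often local martingales outside it.
Polynomial Virasoro modules also appear in the work of Baverez and Jego \cite{BJ} on SLE loop measures.
Karrila and Viitasaari \cite{KV} characterized covariant observables as solutions of the BPZ equation, which does not relate them to correlation functions of the free field.
We know of no earlier completeness theorem for observables that are not polynomial.

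Several of our tools are borrowed.
The exponential martingales of Section~\ref{sec: flow} are those behind the coupling of SLE with the free field \cite{SS13,Dubedat09}.
Our use of duality is modeled on Runge's theorem for the heat equation \cite{Jones}.
Lemma~\ref{lem: support} adapts the proof of Holmgren's theorem by Ovsyannikov's estimate, see \cite{Treves}.
The resolvent argument in Proposition~\ref{prop: balayage} is standard in the theory of balayage, see \cite{BG}.

\subsection{SLE and martingale-observables}
We follow the notation of \cite{KM21}; the formulas we need are recalled in Subsections~\ref{ss: bosonic} and \ref{ss: Girsanov}.

\subsubsec{Correlation functions}
Fix $\kappa>0$ and put
$$a=\sqrt{2/\kappa},\qquad b=a(\kappa/4-1).$$
(The other sign of $a$ only changes the sign of the field.)
Let $\Phi$ be the Dirichlet Gaussian free field, with covariance twice the Green's function.
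Let $\bb$ be a symmetric background charge of total mass $2b$ with charge $a$ at the starting point $p.$
It determines a shifted field $\Phi_\bb=\Phi+\varphi_\bb,$ a Coulomb gas correlation $C[\bb],$ and the OPE exponentials
$$\cO_\bb[\bt]=\frac{C[\bb+\bt]}{C[\bb]}\,\ee^{\odot i\Phi[\bt]}.$$
These fields generate the (extended) OPE family $\cF_\bb.$
The process $\SLE[\bb]$ is the Loewner chain whose driving function is $\sqrt\kappa B_t$ plus the drift $\kappa\,\pa\log|C[\bb]|,$ the derivative being taken in the driving variable.
We write $\E$ for correlations and $\EX$ for expectation on the SLE probability space, which carries the augmented filtration of the driving function.
Theorem~1.5 of \cite{KM21} states that for each string $\mathcal X$ in $\cF_\bb,$ the correlation $\E\,\mathcal X$ evaluated in the SLE domain $D_t$ with tip $\gamma_t$ is a local martingale.

\subsubsec{Normalization}
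We work in $\D$ with $p=1,$ and denote the origin by $o.$
In the radial case the target is $q=o.$
In the chordal case $q\in\pa\D,$ and $o$ is an auxiliary interior point, which may be chosen freely.
The charge of standard radial SLE is
$$\bb_0=a\cdot p+(b-a/2)\cdot o+(b-a/2)\cdot o^*.$$
Let $Q\subset\overline\D\sm\{p\}$ be a finite set containing $o,$ $q,$ and the charged points of $\overline\D\sm\{p\}.$
It may also contain the nodes of an observable.
Let $\tau_Q$ be the first time at which a point of $Q$ is hit or swallowed.
Until $\tau_Q$ we describe both cases by the radial Loewner equation
\begin{equation}\label{eq: Loewner}
\pa_tg_t=g_t\,\frac{\ee^{i\theta_t}+g_t}{\ee^{i\theta_t}-g_t},\qquad g_t:D_t\to\D,\qquad\theta_0=0.
\end{equation}

\subsubsec{States and boxes}
Let $\cH$ be the space of simply connected domains $\Omega$ with $o\in\Omega\subseteq\D,$ in the Carath\'eodory topology.
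A \emph{state} is a pair $x=(\Omega,\theta)\in\cH\times\R.$
The state of SLE is
$$X_t=(D_t,\theta_t).$$
It records the slit domain and its tip; we keep $\theta_t$ real to allow multivalued fields.
Thus a martingale-observable, in the widest sense, is a local martingale of the form $F(X_t)$ with $F$ Borel.

A \emph{box} is a set $\cB=\cA\times[-\rho,\rho]$ with $\cA\subset\cH$ compact and $\rho>0.$
Its exit time is
$$\sigma=\inf\{t\ge0:X_t\notin\cB\}.$$
The box is \emph{admissible} if $\D\in\cA$ and, for some $\ve>0,$ every $\Omega\in\cA$ contains
$Q_\ve=\{z\in\D:\operatorname{dist}(z,Q)<\ve\}.$
Exit times of admissible boxes increase to $\tau_Q$ along a suitable sequence (Lemma~\ref{lem: boxes}).
An open disc $\Delta\subset\D\sm Q$ is \emph{free} if $\Delta$ and $o$ lie in a connected open set contained in every $\Omega\in\cA.$
By Koebe's theorem, all small discs in $\D\sm Q$ near $o$ are free.

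\subsection{Completeness of correlation functions}
We use only the correlation functions
\begin{equation}\label{eq: family}
\E\,\cO_\bb[\bb_0-\bb]\,\Phi_\bb(z_1)\cdots\Phi_\bb(z_n),\qquad n\ge0,\quad z_j\in\Delta\ \text{distinct}.
\end{equation}
Their branches are fixed at time zero and continued along the flow.

\begin{thm}\label{main}
Consider chordal or radial $\SLE[\bb].$
Let $\cB$ be an admissible box, $\Delta$ a free disc, and $1<r<\infty.$
For a continuous adapted process $M$ on $[0,\sigma]$ with $\sup_{t\le\sigma}|M_t|\in L^r,$ the following are equivalent:
\begin{enumerate}
\item[(a)] $M$ is a local martingale, and $M_t=F(X_t)$ for $t\le\sigma$ with some Borel function $F;$
\item[(b)] there are finite linear combinations $M^k$ of the correlation functions \eqref{eq: family} such that
$$\EX\sup_{t\le\sigma}|M^k_t-M_t|^r\to0.$$
\end{enumerate}
In \textup{(a)} it is enough to require $M_t=F(X_t)$ at $t=\sigma.$
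If $\kappa\le4,$ both conditions are equivalent to
\begin{enumerate}
\item[(c)] $M$ is a local martingale.
\end{enumerate}
\end{thm}

By \cite[Theorem~1.5]{KM21} and Lemma~\ref{lem: boxes}, the correlation function of any string in $\cF_\bb$ with nodes in $Q$ satisfies (a).
So the martingale-observables are exactly the closed span of the correlation functions of $\cF_\bb.$

The OPE exponential in \eqref{eq: family} can often be dropped.

\begin{thm}\label{main: bosonic}
In Theorem~\ref{main}, suppose that some connected open set $U,$ contained in every $\Omega\in\cA,$ contains $\Delta,$ $o,$ and the part in $\D$ of a neighborhood of each charged point of $\overline\D\sm\{p\}.$
Then the conclusion holds with the $n$-point functions $\E\,\Phi_\bb(z_1)\cdots\Phi_\bb(z_n)$ in place of \eqref{eq: family}.
\end{thm}

The SLE curve is known to be a measurable function of the whole free field \cite{Dubedat09,MS16}.
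Theorem~\ref{main: bosonic} is of a different nature, closer to the Reeh-Schlieder theorem: it involves only the field in a small disc that the stopped curve never visits.

For standard radial SLE we also obtain uniform approximation on the state space.
Let $\PR_x$ be the law of this process started from the state $x,$ and take $Q=\{o\}.$

\begin{thm}\label{main: Runge}
Let $\cB$ be any box and $\Delta$ a free disc.
A continuous function $F$ on $\cB$ is a uniform limit of linear combinations of the functions $\E\,\Phi_{\bb_0}(z_1)\cdots\Phi_{\bb_0}(z_n),$ $z_j\in\Delta,$ if and only if $F(X_{s\wedge\sigma})$ is a $\PR_x$-martingale for every $x\in\cB.$
\end{thm}

Finally, the approximation extends over the whole lifetime of an observable.
In the next statement chordal SLE has its usual parametrization, and the hypothesis refers to every choice of $o.$

\begin{cor}\label{main: lifetime}
Let $\tau$ be the first time at which a charged point other than $p,$ or one of finitely many given nodes, is hit or swallowed.
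Let $M$ be a continuous local martingale for $\SLE[\bb]$ on $[0,\tau).$
If $\kappa>4,$ assume that $M$ is a Borel function of the state and is bounded up to the exit time of each admissible box.
Then there are stopping times $\sigma_k\to\tau$ and finite linear combinations $M^k$ of correlation functions of strings in $\cF_\bb$ such that
$$\sup_{t\le\sigma_k}|M^k_t-M_t|\to0\qquad\text{almost surely.}$$
\end{cor}

These are approximation theorems.
We do not claim that a given observable is a finite combination of correlation functions, and we obtain no rate of convergence.

\subsection{Examples}
We indicate three uses of these results.

\subsubsec{Geometric observables}
By Lemma~\ref{lem: boxes}, Corollary~\ref{main: lifetime} applies to every observable that depends continuously on $\theta_t$ and on finitely many derivatives of $g_t$ at its nodes.
Theorem~\ref{main} also applies when no formula or regularity is known.
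For instance, take chordal $\SLE(\kappa)$ with $\kappa<8.$
The conditional probability of passing to the left of $n$ given points is bounded, and it is a function of the state by the domain Markov property.
Hence it is a limit of correlation functions.

\subsubsec{Other partition functions}
Weight standard radial SLE by any observable $Z$ that stays between two positive constants until $\sigma.$
The proof of Theorem~\ref{main} shows that the observables of the weighted process are the limits of linear combinations of the functions $Z^{-1}\E\,\Phi_{\bb_0}(z_1)\cdots\Phi_{\bb_0}(z_n).$
This covers the growth of one curve of a multiple SLE.

\subsubsec{A characterization at a single time}
Let $\cA$ consist of the domains of conformal radius at least $\ee^{-T_0}$ at $o.$
Let $\nu$ be a probability measure on the states in $\cB$ that have conformal radius $\ee^{-T_0}$ or $|\theta|=\rho.$
Suppose that the $\nu$-average of each $n$-point function of $\Phi_{\bb_0}$ in $\Delta$ equals its value at $(\D,0).$
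Then $\nu$ is the law of $X_\sigma$ for radial $\SLE(\kappa).$
This is Proposition~\ref{prop: balayage} applied to $\nu-\delta_{(\D,0)}.$
No curve or Loewner chain is assumed.

\section{Loewner flow and bosonic observables}\label{sec: flow}
In this section we view standard radial SLE as a Markov process on the space of states.
We then extract from the $n$-point functions a family of observables adapted to the Taylor coefficients at $o.$

\subsection{Coordinates and the generator}
For a state $x=(\Omega,\theta),$ let $g:\Omega\to\D$ be conformal with $g(0)=0$ and $g'(0)>0.$
Put
$$t=t(x)=\log g'(0),\qquad w=\ee^{-i\theta}g,\qquad H=\frac{1+w}{1-w},\qquad h=\ee^{-t}g,$$
$$R=\ee^t,\qquad u=R\ee^{-i\theta},\qquad \log\frac{h(z)}z=\sum_{m\ge1}\ell_mz^m,\qquad \ell_{-m}=\overline{\ell_m}.$$
Thus $w=uh.$
We give $R,u,\bar u$ weight $1$ and $\ell_m$ weight $|m|.$

The set $\cH_T=\{\Omega:t\le T\}$ is compact and metrizable.
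If $\Omega_j\to\Omega,$ then each compact subset of $\Omega$ lies in $\Omega_j$ for large $j,$ and the maps $g$ converge uniformly on it \cite[Section~1.4]{Pommerenke}.
The functions $R,\ell_m$ are continuous and separate points.
By the Stone-Weierstrass theorem, polynomials in them are dense in $C(\cH_T).$

Under $\PR_x$ we solve \eqref{eq: Loewner} with initial value $g$ and driving function $\theta+\sqrt\kappa B_s.$
This gives a continuous strong Markov process with $t(X_s)=t(x)+s.$
Its generator is
$$L=\frac\kappa2\,\pa_\theta^2+V(\theta),$$
where $V(\theta)$ is the derivative along the Loewner flow with $\theta$ frozen.
Since $V\log(h/z)=H-1=2\sum_{k\ge1}u^kh^k,$ we have
\begin{equation}\label{eq: V}
V(\theta)=R\,\pa_R+\sum_{m\ne0}v_m\,\pa_{\ell_m},\qquad v_m=2\sum_{k=1}^mu^k\,[z^m]h^k,\quad v_{-m}=\overline{v_m}\quad(m\ge1).
\end{equation}
For $m\ge1,$ $v_m$ is a homogeneous polynomial of weight $m$ in $u,\ell_1,\dots,\ell_{m-1}.$

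Let $y=(R,\Re\ell_1,\Im\ell_1,\dots,\Re\ell_n,\Im\ell_n)\in\R^{2n+1},$ and let $E_{n,d}$ be the finite-dimensional space of polynomials in $y$ of weight at most $d.$
By \eqref{eq: V}, $V(\theta)$ preserves $E_{n,d}$ and acts on it as a trigonometric polynomial in $\theta.$

A \emph{test function} is a $C^2$ function of $(y,\theta),$ for some $n,$ which together with its first two derivatives is $O(\ee^{C|\theta|})$ locally uniformly in $y.$
The coordinates $y$ are bounded on $\cH_T,$ and Brownian motion has exponential moments.
So for every test function $F,$ the process
\begin{equation}\label{eq: Dynkin}
F(X_s)-\int_0^sLF(X_{s'})\,\dd s'
\end{equation}
is a $\PR_x$-martingale.

\subsection{Bosonic observables}\label{ss: bosonic}
Define
\begin{gather*}
\psi(z)=a\log(1-w(z))+\Big(b-\frac a2\Big)\log\frac{w(z)}z-b\log w'(z),\qquad\varphi=2\Im\psi,\\
\Gamma(z_1,z_2)=2\log\big|1-w(z_1)\overline{w(z_2)}\big|-2\log\Big|\frac{w(z_1)-w(z_2)}{z_1-z_2}\Big|,
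\end{gather*}
where $\log(w/z)$ and $\log w'$ equal $t-i\theta$ at $z=0.$
These functions are harmonic in each variable throughout $\Omega.$
In the state $x,$ the field $\Phi_{\bb_0}$ has mean $\varphi(z)+(2b-a)\arg z$ and covariance $\Gamma(z_1,z_2)-2\log|z_1-z_2|,$ see \cite[Subsection~8.4]{KM21}.
The next lemma is well known.
We check it because we need it from every initial state.

\begin{lem}\label{lem: Ito}
We have $\pa_\theta\varphi=a\Re H,$ $L\varphi=0,$ $\pa_\theta\Gamma=0,$ and $L\Gamma(z_1,z_2)=-2\Re H(z_1)\Re H(z_2).$
\end{lem}

\begin{proof}
From $Vw=wH$ and $V\log w'=H+\frac12(H^2-1)$ we find
$$V\psi=-\frac a2-\frac{a+b}2(H^2-1),\qquad\pa_\theta\psi=\frac{ia}2H,\qquad\pa_\theta^2\psi=\frac a4(H^2-1).$$
As $a+b=a\kappa/4,$ we get $L\psi=-a/2,$ which is real.
The last identity follows from
\begin{align*}
V\log\frac{w(z_1)-w(z_2)}{z_1-z_2}&=\tfrac12(H(z_1)+1)(H(z_2)+1)-1,\\
V\log\big(1-w(z_1)\overline{w(z_2)}\big)&=-\tfrac12(H(z_1)-1)(\overline{H(z_2)}-1).\qedhere
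\end{align*}
\end{proof}

Since $\kappa a^2=2,$ the lemma shows that $L$ annihilates
\begin{equation}\label{eq: generating}
\exp\Big(\sum_js_j\varphi(z_j)+\frac12\sum_{j,k}s_js_k\Gamma(z_j,z_k)\Big).
\end{equation}
Let $S_n(z_1,\dots,z_n)$ be the coefficient of $s_1\cdots s_n$ in \eqref{eq: generating}, with $S_0=1.$

Fix a box $\cB$ and a free disc $\Delta.$
Let $\cC\subset C(\cB)$ be the span of the $S_n$ with distinct nodes in $\Delta.$
The mean and covariance of $\Phi_{\bb_0}$ differ from $\varphi$ and $\Gamma$ by terms that do not depend on the state.
By Wick's formula, $\cC$ is therefore also the span of the $n$-point functions of $\Phi_{\bb_0}$ in $\Delta.$
For $S\in\cC$ and $x\in\cB,$ the process $S(X_{s\wedge\sigma})$ is a bounded $\PR_x$-martingale.

\subsection{Observables at the puncture}
Write $z^{[m]}=z^m$ for $m\ge0$ and $z^{[m]}=\bar z^{|m|}$ for $m<0.$
Expand at the origin:
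$$\varphi(z)=\sum_mN_mz^{[m]},\qquad\Gamma(z_1,z_2)=\sum_{m,n}\Gamma_{mn}z_1^{[m]}z_2^{[n]}.$$
Substituting $w=uh$ gives
\begin{equation}\label{eq: modes}
N_0=a\theta,\qquad\Gamma_{00}=-2t,\qquad\Gamma_{m0}=\Gamma_{0m}=-\ell_m\quad(m\ne0).
\end{equation}
For $m,n\ne0,$ the coefficients $N_m$ and $\Gamma_{mn}$ are homogeneous polynomials in $u,\bar u,$ and the $\ell_j,$ of weights $|m|$ and $|m|+|n|.$
For finitely supported $s=(s_m)$ put
$$\Xi(s)=\exp\Big(\sum_ms_mN_m+\frac12\sum_{m,n}s_ms_n\Gamma_{mn}\Big).$$
Taking Taylor coefficients in Lemma~\ref{lem: Ito}, we see that $L\,\Xi(s)=0.$

Let $\omega\in\R,$ and let $\alpha=(\alpha_m)_{m\ne0}$ be a multi-index.
Write $|\alpha|=\sum\alpha_m$ and $\|\alpha\|=\sum|m|\alpha_m.$
Define $W_{\omega,\alpha}$ as the value of $\pa_s^\alpha\,\Xi$ at $s_0=i\omega,$ $s_m=0$ $(m\ne0).$
By \eqref{eq: modes},
\begin{equation}\label{eq: W}
\begin{gathered}
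W_{\omega,\alpha}=\ee^{ia\omega\theta+\omega^2t}\,\Pi_{\omega,\alpha},\\
\Pi_{\omega,\alpha}=\pa_s^\alpha\Big|_{s=0}\exp\Big(\sum_{m\ne0}s_m(N_m-i\omega\ell_m)+\frac12\sum_{m,n\ne0}s_ms_n\Gamma_{mn}\Big).
\end{gathered}
\end{equation}
Thus $\Pi_{\omega,\alpha}$ is a polynomial in $\omega$ with leading term $(-i\omega)^{|\alpha|}\ell^\alpha.$
Its coefficients are homogeneous polynomials of weight $\|\alpha\|$ in $u,\bar u,$ and the $\ell_j.$
Each $W_{\omega,\alpha}$ is a test function, is bounded on every $\cH_T\times\R,$ and is annihilated by $L.$
So $W_{\omega,\alpha}(X_s)$ is a martingale under every $\PR_x.$

\begin{lem}\label{lem: nodes}
A finite complex measure $\nu$ on $\cB$ that annihilates $\cC$ annihilates every $W_{\omega,\alpha}.$
\end{lem}

\begin{proof}
Let $U$ be a connected open set that contains $\Delta$ and $o$ and lies in every $\Omega\in\cA.$
The function $\nu(S_n(z_1,\dots,z_n))$ is continuous on $U^n$ and harmonic in each variable.
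It vanishes on $\Delta^n,$ hence on $U^n.$
Its coefficient of $z_1^{[m_1]}\cdots z_n^{[m_n]}$ at the origin is $\nu(\pa_{s_{m_1}}\cdots\pa_{s_{m_n}}\Xi(0)).$
As $\cB$ is compact, $\nu(\Xi(s))$ is entire in any finite set of the variables $s_m.$
All its Taylor coefficients vanish, so it is identically zero.
\end{proof}

\section{Unique continuation and balayage}
In this section we show that a measure annihilating the $n$-point functions is swept to zero on leaving the box.
Theorem~\ref{main: Runge} then follows by duality.

Fix $T>\max_\cB t,$ and let $\eta=T-t(X_0).$
For a finite complex measure $\nu$ on $\cB$ write $\EX_\nu=\int\EX_x\,\nu(\dd x),$ and define finite measures on $\cH_T\times\R$ by
$$\mu(f)=\EX_\nu f(X_\eta),\qquad\mathfrak m(f)=\EX_\nu\int_0^\eta f(X_s)\,\dd s.$$
We call $\nu$ \emph{null} if it annihilates every $W_{\omega,\alpha}.$

\subsection{Completeness at a fixed conformal radius}

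\begin{lem}\label{lem: slice}
If $\nu$ is null, then $\mu=0.$ Consequently,
\begin{equation}\label{eq: potential}
\mathfrak m(LF)=-\nu(F)\qquad\text{for every test function }F.
\end{equation}
\end{lem}

\begin{proof}
The measure $\mu$ is carried by $\{t=T\},$ and $\mu(W_{\omega,\alpha})=\nu(W_{\omega,\alpha})=0.$
Put
$$I_\alpha(\omega)=\int\ee^{ia\omega\theta}\ell^\alpha\,\dd\mu.$$
This is a continuous function of $\omega\in\R.$
We prove $I_\alpha\equiv0$ by induction on $d=\|\alpha\|.$
The case $d=0$ is immediate from \eqref{eq: W}.

Let $\|\alpha\|=d>0.$
A monomial $u^j\bar u^k\ell^{\alpha'}$ of $\Pi_{\omega,\alpha}$ with $j+k\ge1$ has $\|\alpha'\|<d.$
By the induction hypothesis,
$$\int\ee^{ia\omega\theta}u^j\bar u^k\ell^{\alpha'}\,\dd\mu=\ee^{(j+k)T}I_{\alpha'}\Big(\omega-\frac{j-k}a\Big)=0.$$
Let $c_{\alpha\alpha'}(\omega)$ be the coefficient of $\ell^{\alpha'}$ in $\Pi_{\omega,\alpha}$ for $\|\alpha'\|=d.$
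We obtain the finite square system
$$\sum_{\|\alpha'\|=d}c_{\alpha\alpha'}(\omega)I_{\alpha'}(\omega)=0,\qquad\|\alpha\|=d.$$
As $\omega\to\infty$ we have $(-i\omega)^{-|\alpha|}c_{\alpha\alpha'}(\omega)\to\delta_{\alpha\alpha'}.$
So the determinant is a nonzero polynomial in $\omega.$
The $I_{\alpha'}$ vanish off its zeros, and hence everywhere by continuity.

By Fourier uniqueness, $\mu(\chi(\theta)\ell^\alpha)=0$ for all $\chi\in C_c(\R)$ and all $\alpha.$
The Stone-Weierstrass theorem gives $\mu=0.$
Now \eqref{eq: potential} follows from \eqref{eq: Dynkin}.
\end{proof}

\subsection{The lateral Cauchy problem}
We next solve $LF=f$ with $\theta$ as the evolution variable.
The operator $L$ has order two in $\theta$ but only order one in the domain.
For this reason the solution depends only locally on the domain.

\begin{lem}\label{lem: support}
If $\nu$ is null, then $\mathfrak m$ is carried by $\cB.$
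\end{lem}

\begin{proof}
Let $f\in E_{n,d}$ and $\chi\in C_c(\R).$
Solve the linear ordinary differential equation
$$\frac\kappa2\,\pa_\theta^2F+V(\theta)F=\chi(\theta)f,\qquad F|_{\theta=0}=\pa_\theta F|_{\theta=0}=0$$
in $E_{n,d}.$
Its coefficients are bounded on $\R,$ so $F$ is a test function by Gronwall's inequality.
By \eqref{eq: potential},
\begin{equation}\label{eq: duality}
\mathfrak m(\chi f)=-\nu(F).
\end{equation}
If $\chi$ vanishes on $[-\rho,\rho],$ then so does $F,$ and $\mathfrak m(\chi f)=0.$
Since polynomials are dense in $C(\cH_T),$ the measure $\mathfrak m$ vanishes on $\{|\theta|>\rho\}.$

It remains to treat the domain variable.
Fix $n$ and $\chi.$
Let $A=y(\cA)\subset\R^{2n+1},$ and for $0<\delta\le1$ let $A_\delta$ be its closed $\delta$-neighborhood in $\C^{2n+1}.$
We claim that
\begin{equation}\label{eq: carrier}
|\mathfrak m(\chi f)|\le C_\delta\sup_{A_\delta}|f|
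\end{equation}
for all polynomials $f$ in $y,$ with $C_\delta$ independent of $f$ and of its weight.

Let $J\phi(\theta)=\frac2\kappa\int_0^\theta(\theta-\theta')\phi(\theta')\,\dd\theta'.$
Picard iteration gives
$$F=\sum_{k\ge0}(-JV)^kJ(\chi f).$$
Up to sign, the $k$-th term is the integral of $\chi(\theta_0)V(\theta_k)\cdots V(\theta_1)f$ against a positive measure in $(\theta_0,\dots,\theta_k)$ of total mass
$$\Big(\frac2\kappa\Big)^{k+1}\frac{\theta^{2k+2}}{(2k+2)!}.$$
The coefficients of the vector field $V(\theta)$ in the coordinates $y$ are bounded on $A_1,$ uniformly in $\theta\in\R.$
Apply Cauchy's estimate $k$ times, shrinking the neighborhood by $\delta/k$ each time.
This gives
$$\sup_A|V(\theta_k)\cdots V(\theta_1)f|\le\Big(\frac{Ck}\delta\Big)^k\sup_{A_\delta}|f|,$$
where $C$ depends only on $n$ and $A.$
Hence
$$\sup_\cB|F|\le\|\chi\|_\infty\sup_{A_\delta}|f|\;\sum_{k\ge0}\Big(\frac2\kappa\Big)^{k+1}\frac{\rho^{2k+2}}{(2k+2)!}\Big(\frac{Ck}\delta\Big)^k.$$
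The series converges for every $\delta>0.$
Together with \eqref{eq: duality}, this proves \eqref{eq: carrier}.

Since $y$ is bounded on $\cH_T,$ Taylor expansion extends \eqref{eq: carrier} to entire functions $f.$
Let $\phi\in C_c(\R^{2n+1})$ have support at distance at least $3\delta$ from $A,$ and put
$$f_\epsilon(y)=(\pi\epsilon)^{-n-1/2}\int\phi(y')\exp\Big(-\frac1\epsilon\sum_j(y_j-y_j')^2\Big)\,\dd y'.$$
As $\epsilon\to0,$ these entire functions tend to $\phi$ uniformly on $\R^{2n+1}.$
They tend to $0$ uniformly on $A_\delta,$ because $\Re\sum_j(y_j-y_j')^2\ge3\delta^2$ for $y\in A_\delta$ and $y'\in\operatorname{supp}\phi.$
So $\mathfrak m(\chi\,\phi(y))=0.$

As $\delta$ is arbitrary, the image of $\chi\mathfrak m$ under $y$ is carried by $A.$
Therefore
$$|\mathfrak m(\chi f)|\le\|\chi\|_\infty\|\mathfrak m\|\sup_\cA|f|$$
for every polynomial $f$ in $y.$
This bound does not involve $n,$ so it extends to all $f\in C(\cH_T).$
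Thus $\mathfrak m$ is carried by $\cA\times\R.$
\end{proof}

\subsection{Balayage}
Let $\nu^\sigma$ denote the measure $f\mapsto\EX_\nu f(X_\sigma).$
It is carried by $\cB,$ since $\cB$ is closed.

\begin{prop}\label{prop: balayage}
If a finite complex measure $\nu$ on $\cB$ annihilates $\cC,$ then $\nu^\sigma=0.$
\end{prop}

\begin{proof}
By Lemma~\ref{lem: nodes} and optional stopping, $\nu^\sigma$ is null.
Let $\mathfrak m$ be the measure associated with $\nu^\sigma.$
It is carried by $\cB$ by Lemma~\ref{lem: support}.

Let $O_s=\int_0^s\mathbf 1_{\cB^c}(X_{s'})\,\dd s'$ be the time spent outside the box.
For bounded Borel $f$ and $k\ge0$ put
$$G_kf(x)=\EX_x\int_0^\eta\ee^{-kO_s}f(X_s)\,\dd s,$$
so that $\mathfrak m(f)=\nu^\sigma(G_0f).$
The identity
$$1-\ee^{-kO_s}=\int_0^sk\mathbf 1_{\cB^c}(X_{s'})\,\ee^{-k(O_s-O_{s'})}\,\dd s'$$
and the Markov property give
$$G_0f-G_kf=G_0(k\mathbf 1_{\cB^c}G_kf).$$
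The right-hand side has $\nu^\sigma$-integral $\mathfrak m(k\mathbf 1_{\cB^c}G_kf)=0.$
By the strong Markov property and $O_\sigma=0,$
$$\mathfrak m(f)=\nu^\sigma(G_kf)=\EX_\nu\int_\sigma^\eta\ee^{-kO_s}f(X_s)\,\dd s.$$
The set $\cB^c$ is open and $X$ is continuous, so $O_s>0$ for all $s>\sigma.$
Letting $k\to\infty,$ we get $\mathfrak m=0.$
By \eqref{eq: potential}, $\nu^\sigma$ annihilates all test functions.
They are dense in $C(\cB),$ so $\nu^\sigma=0.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main: Runge}]
Uniform limits of elements of $\cC$ have the martingale property.
Conversely, let $F$ have this property, and let $\nu$ annihilate $\cC.$
Then $F(x)=\EX_xF(X_\sigma)$ on $\cB,$ so $\nu(F)=\nu^\sigma(F)=0.$
By the Hahn-Banach theorem, $F$ lies in the closure of $\cC.$
\end{proof}

From now on $\PR=\PR_{(\D,0)}.$

\begin{cor}\label{cor: dense}
Suppose $\D\in\cA.$
If $Y$ is a $\PR$-integrable Borel function of $X_\sigma$ and $\EX[Y\,S(X_\sigma)]=0$ for all $S\in\cC,$ then $Y=0$ almost surely.
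In particular, $\cC$ is dense in $L^r$ of the law of $X_\sigma$ for $1\le r<\infty.$
\end{cor}

\begin{proof}
Let $\nu(\dd x)=\EX[Y;X_\sigma\in\dd x].$
The process visits $\cB^c$ at times arbitrarily soon after $\sigma.$
By the strong Markov property, $\PR_x(\sigma=0)=1$ for almost every value $x$ of $X_\sigma.$
Hence $\nu=\nu^\sigma=0.$
\end{proof}

\section{Chordal/radial SLE with forces and spins}
In this section we pass from $\bb_0$ to a general background charge and prove the remaining results.

\subsection{Admissible boxes}
For $z,z'\in Q\cup\Delta$ consider
\begin{equation}\label{eq: logs}
g(z),\quad\log\frac{g(z)-g(z')}{z-z'},\quad\log(1-w(z)),\quad\log\big(1-g(z)\overline{g(z')}\big),
\end{equation}
the last one only for $z'\in\D.$
The second expression means $\log g'(z)$ when $z=z'.$
The branches are those that are real at $z=z'=0.$
They are single-valued because $\Omega$ is simply connected.

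\begin{lem}\label{lem: boxes}
Let $\cB$ be admissible.
Then $\sigma<\tau_Q.$
The quantities \eqref{eq: logs} and their derivatives in $z,z'$ are Borel functions of the state.
For $t\le\sigma$ they are bounded by constants, locally uniformly for nodes in $\Delta.$
The function $H$ extends to a fixed disc about each point of $Q\cap\pa\D,$ and is bounded there by a constant for $t\le\sigma.$
Finally, there are admissible boxes whose exit times increase to $\tau_Q.$
\end{lem}

\begin{proof}
On $\Delta$ and near the interior points of $Q,$ the map $g$ depends continuously on $\Omega\in\cA.$
About a point of $Q\cap\pa\D$ choose a small disc, symmetric in $\pa\D,$ whose closure avoids $p$ and $o$ and whose inner half lies in $Q_\ve.$
By reflection, each $g$ extends to a univalent function on this disc that omits $0$ and $\infty.$
Such functions form a normal family, so the extension also depends continuously on $\Omega.$
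Compactness of $\cA$ now bounds all the quantities that do not involve $\theta,$ as well as $\log(1-w)$ and its derivatives at interior points.

Let $z\in Q\cap\pa\D.$
By compactness, the image under $g_t$ of the boundary arc in the chosen disc contains an arc of fixed length centered at $g_t(z).$
This image does not contain $\ee^{i\theta_t},$ since no point of the arc has been swallowed.
So $|1-w(z)|$ is bounded below along the process.
By equicontinuity the same holds on a smaller fixed disc.
This gives the remaining bounds.
It also shows that the Loewner flow of the points of $Q$ and the drift (see \eqref{eq: drift}) do not degenerate up to $\sigma.$
As $\sigma$ is bounded, $\sigma<\tau_Q.$

Enumerate as $U_1,U_2,\dots$ the connected subsets of $\D$ that are the union of some $Q_{1/j}$ and finitely many rational open discs.
Each set $\{\Omega:\Omega\supseteq U_j\}$ is compact, by the Schwarz lemma and the kernel theorem.
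Hence the boxes
$$\Big(\bigcup_{j\le k}\{\Omega:\Omega\supseteq U_j\}\Big)\times[-k,k]$$
are admissible.
If $t<\tau_Q,$ then $D_t$ contains some $U_j.$
So $X_s$ stays in the $k$-th box for all $s\le t$ once $k$ is large.
\end{proof}

\subsection{Change of background charge}\label{ss: Girsanov}
Write
$$\bb-\bb_0=\sum_k\big(\tau_k\cdot q_k+\bar\tau_k\cdot q_k^*\big),\qquad q_k\in Q,\qquad\sum_k\Re\tau_k=0,$$
with $\tau_k$ real when $q_k=q_k^*\in\pa\D.$
In the disc, the Coulomb gas correlation of charges $\sigma_j^+$ at $z_j$ and $\sigma_j^-$ at $z_j^*$ is
$$\prod_{j<k}(z_j-z_k)^{\sigma_j^+\sigma_k^+}(\bar z_j-\bar z_k)^{\sigma_j^-\sigma_k^-}\prod_{j,k}(1-z_j\bar z_k)^{\sigma_j^+\sigma_k^-},$$
where $\sigma_j^-=0$ on the boundary.
It transforms as a differential at each $z_j$ \cite[Theorem~2.5]{KM21}.

Let $Z$ be the ratio $C[\bb]/C[\bb_0]$ evaluated in a state, normalized to equal $1$ at $(\D,0).$
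The covariance factors at $p$ cancel.
So, up to an additive constant, $\log Z$ is a fixed linear combination of $\theta,$ the logarithms in \eqref{eq: logs} at points of $Q,$ and their conjugates.
Differentiating the factors that contain the tip, and using $\sum\Re\tau_k=0,$ we get
\begin{equation}\label{eq: drift}
\pa_\theta\log Z=-a\,\Lambda(H),\qquad\Lambda(H):=\sum_k\Im\big(\tau_kH(q_k)\big).
\end{equation}

The process $Z_t=Z(X_t)$ is a constant multiple of $\E\,\cO_{\bb_0}[\bb-\bb_0].$
By \cite[Theorem~1.5]{KM21} it is a $\PR$-local martingale.
Since \eqref{eq: drift} is real, $Z_t$ is a positive stochastic exponential.
By Lemma~\ref{lem: boxes} it stays between two positive constants until $\sigma.$
As $|C[\bb_0]|$ does not depend on $\theta,$ Girsanov's theorem shows that the law $\PR^\bb$ of radial $\SLE[\bb]$ satisfies
\begin{equation}\label{eq: density}
\dd\PR^\bb=Z_\sigma\,\dd\PR\qquad\text{up to time }\sigma.
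\end{equation}

The same formula holds in the chordal case.
Indeed, let $\bb_1=a\cdot p+(2b-a)\cdot q.$
Chordal $\SLE[\bb]$ is chordal $\SLE(\kappa)$ weighted by $|C[\bb]/C[\bb_1]|,$ see \cite[Subsection~1.2]{KM21}.
By \cite[Theorem~3]{SW05}, chordal $\SLE(\kappa)$ is a time change of radial $\SLE(\kappa,\kappa-6)$ with force point $q,$ until $o$ and $q$ are disconnected.
The latter process is radial $\SLE[\bb_1].$
The ratios of Coulomb gas correlations do not depend on the uniformization, so the two densities multiply to $Z_\sigma.$

Finally, inserting $\ee^{\odot i\Phi[\bb_0-\bb]}$ turns $\Phi_\bb$ into $\Phi_{\bb_0}$ \cite[Theorem~1.1]{KM21}.
Thus
\begin{equation}\label{eq: insertion}
\E\,\cO_\bb[\bb_0-\bb]\,\Phi_\bb(z_1)\cdots\Phi_\bb(z_n)=\frac{C[\bb_0]}{C[\bb]}\,\E\,\Phi_{\bb_0}(z_1)\cdots\Phi_{\bb_0}(z_n).
\end{equation}
So the span of the functions \eqref{eq: family} is $Z^{-1}\cC.$

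\subsection{Completeness}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{eq: density}, each element of $Z^{-1}\cC$ gives a bounded $\PR^\bb$-martingale on $[0,\sigma].$

Assume (b), and write $M^k_t=F_k(X_t).$
Then $M$ is a martingale.
Along a subsequence, $M^k\to M$ uniformly on $[0,\sigma]$ almost surely.
Let $F$ be the limit of $F_k$ along this subsequence where it exists, and $0$ elsewhere.
This proves (a).

Now assume that $M$ is a local martingale and that $M_\sigma$ is a Borel function of $X_\sigma.$
The bound on $\sup|M_t|$ makes $M$ a martingale.
The variable $Z_\sigma M_\sigma$ is a function of $X_\sigma$ in $L^r(\PR).$
By Corollary~\ref{cor: dense}, it is the limit in $L^r(\PR)$ of a sequence $S^k(X_\sigma)$ with $S^k\in\cC.$
Put $M^k_t=S^k(X_t)/Z_t.$
Since $Z_\sigma$ lies between two positive constants, $M^k_\sigma\to M_\sigma$ in $L^r(\PR^\bb).$
Doob's inequality gives (b).

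It remains to show, for $\kappa\le4,$ that $M_\sigma$ is always a function of $X_\sigma.$
In this range radial SLE is generated by a simple curve in $\D\cup\{p\}$ \cite{RS05,Lawler05}, and $D_\sigma=\D\sm\gamma(0,\sigma].$
The domain determines the arc, and the conformal radius determines its parametrization.
These in turn determine the driving function.
So the continuous map sending a stopped driving path to its final state is injective on a Borel set of full measure.
By the Lusin-Souslin theorem \cite[Theorem~15.1]{Kechris}, the stopped path is almost surely a Borel function of $X_\sigma.$
This holds under $\PR,$ and by \eqref{eq: density} under $\PR^\bb.$
As $M$ is continuous and adapted, $M_\sigma$ is almost surely a Borel function of the stopped path.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main: lifetime}]
Include the nodes in $Q.$
In the radial case $\tau=\tau_Q,$ and Lemma~\ref{lem: boxes} provides exit times $\sigma_k\uparrow\tau.$

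In the chordal case take auxiliary points $o_k\to q,$ and let $\tau^{(k)}$ be the corresponding times $\tau_Q,$ measured in chordal time.
Before $\tau$ the hull is at positive distance from $q,$ so $\tau^{(k)}\to\tau.$
For each $k$ choose an admissible box whose exit time $\sigma_k$ is at least $\min(k,\tau^{(k)})-1/k$ with probability at least $1-2^{-k}.$
By the Borel-Cantelli lemma, $\sigma_k\to\tau$ almost surely.

If $\kappa>4,$ Theorem~\ref{main} gives $M^k$ with $\EX\sup_{t\le\sigma_k}|M^k_t-M_t|^2\le2^{-k},$ and almost sure convergence follows.
If $\kappa\le4,$ apply the same argument to $M$ stopped at $\varsigma_k=\inf\{t:|M_t|\ge k\},$ using condition (c).
Then replace $\sigma_k$ by $\sigma_k\wedge\varsigma_k.$
\end{proof}

\subsection{The bosonic field alone}
We remove the OPE exponential by approximating the drift with values of the field in $\Delta.$

\begin{proof}[Proof of Theorem~\ref{main: bosonic}]
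Let $\widehat U$ be the union of $U$ and small discs about the charged points of $\pa\D\sm\{p\}.$
It is connected and open.
Let $\cK$ be the set of holomorphic functions $H$ on $\widehat U$ with $H(0)=1,$ with $\Re H\ge0$ on $U,$ and with $|H|\le C$ on these discs.
This set is compact for locally uniform convergence.
By Lemma~\ref{lem: boxes}, for a suitable $C$ it contains the function $H_t$ of the state $X_t$ for all $t\le\sigma.$

Call a functional \emph{elementary} if it has the form
$$f(H)=\sum_js_j\Re H(z_j),\qquad s_j\in\R,\quad z_j\in\Delta.$$
We claim that $\Lambda$ is a uniform limit on $\cK$ of elementary functionals $f_n.$
Let $\xi$ be a real measure on $\cK$ that annihilates all elementary functionals.
The holomorphic function $\int H\,\xi(\dd H)$ has zero real part on $\Delta$ and is real at $0.$
Hence it vanishes on $\widehat U,$ and so $\xi(\Lambda)=0.$
The claim follows from the Hahn-Banach theorem.

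Let $B^\bb$ be the Brownian motion that drives $\theta$ under $\PR^\bb.$
By \eqref{eq: drift},
$$B^{\bb_0}_t=\frac{\theta_t}{\sqrt\kappa}=B^\bb_t-\sqrt2\int_0^t\Lambda(H_s)\,\dd s.$$
For a real continuous function $f$ on $\cK$ put
$$\cE^\bb(f)=\exp\Big(\sqrt2\int_0^\sigma f(H_s)\,\dd B^\bb_s-\int_0^\sigma f(H_s)^2\,\dd s\Big).$$
Then $Z_\sigma=\cE^{\bb_0}(-\Lambda),$ and expanding the square gives
\begin{equation}\label{eq: shift}
\cE^\bb(f+\Lambda)=\cE^{\bb_0}(f)/Z_\sigma.
\end{equation}

The difference $\varphi_\bb-\varphi_{\bb_0}=i\,\E\,\Phi(z)\Phi[\bb-\bb_0]$ does not depend on $\theta.$
Up to a term independent of the state, it is a linear combination of the logarithms \eqref{eq: logs} and their conjugates.
Also, $\varphi_\bb(z)$ is a $\PR^\bb$-local martingale by \cite[Theorem~1.5]{KM21}.
Lemma~\ref{lem: Ito} therefore gives
$$\dd\varphi_\bb(z)=\sqrt2\,\Re H_t(z)\,\dd B^\bb_t.$$
It follows that the $n$-point functions of $\Phi_\bb$ in $\Delta$ are functions of the state and bounded martingales on $[0,\sigma].$
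It also follows that, for elementary $f,$ the variable $\cE^\bb(f)$ equals \eqref{eq: generating} with $\varphi$ and $\Gamma$ replaced by the increments of $\varphi_\bb$ and $\Gamma$ over $[0,\sigma].$
These increments are bounded, and uniformly continuous in the nodes on compact subsets of $\Delta.$
Expanding in powers of the $s_j$ and separating coincident nodes, we see that $\cE^\bb(f)$ is a uniform limit of linear combinations of $n$-point functions of $\Phi_\bb$ at time $\sigma.$

Let $Y\in L^{r/(r-1)}(\PR^\bb)$ be a function of $X_\sigma$ orthogonal to all these $n$-point functions.
Then $Y$ is orthogonal to $\cE^\bb(f+f_n)$ for every elementary $f$ and every $n.$
The integrands converge uniformly and $\sigma$ is bounded, so $\cE^\bb(f+f_n)\to\cE^\bb(f+\Lambda)$ in $L^r(\PR^\bb).$
By \eqref{eq: shift} and \eqref{eq: density}, $Y$ is orthogonal under $\PR$ to every $\cE^{\bb_0}(f)$ with $f$ elementary.
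Differentiating in the $s_j$ shows that it is orthogonal under $\PR$ to $\cC.$
By Corollary~\ref{cor: dense}, $Y=0.$

Thus the $n$-point functions of $\Phi_\bb$ span a dense subspace of $L^r$ of the law of $X_\sigma$ under $\PR^\bb.$
The proof of Theorem~\ref{main} now applies with these functions in place of \eqref{eq: family}.
\end{proof}

\end{document}
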